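\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A division ring whose multiplicative group \\ has no maximal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every countable division algebra over an algebraically closed field embeds malnormally into a division ring whose multiplicative group is an uncountable J\'onsson group. In particular, the multiplicative group of a non-commutative division ring need not have a maximal subgroup, which settles the existence problem for such subgroups.
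\end{abstract}

\section{Introduction}

Let $D$ be a division ring, and let $D^\times$ be its multiplicative group. If $D$ is commutative, then $D^\times$ may have no maximal subgroups, as happens for $D=\mathbb{C}$. In the non-commutative case, maximal subgroups were investigated by Akbari, Mahdavi-Hezavehi and Mahmudi \cite{amm}, and there is now a large literature on their structure: see the survey \cite{survey}, and \cite{khanh} for recent progress.

Whether they always exist has remained open, see e.g.\ \cite{hai,hw}. The known results point towards a positive answer. A non-trivial discrete valuation yields a maximal subgroup. Hazrat and Wadsworth \cite{hw} proved that a counterexample of finite dimension over its centre cannot have degree a power of $2$, and would force the existence of non-cyclic division algebras of prime degree.

In this note we show that the answer is negative.

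\begin{thmA}
\label{main}
In every characteristic there exists a non-commutative division ring $D$ such that $D^\times$ has no maximal subgroups. Moreover, $D^\times$ is simple modulo its centre.
\end{thmA}

Recall that an infinite group is \emph{J\'onsson} if it has no proper subgroup of its own cardinality. The first uncountable examples are due to Shelah \cite{shelah}. We deduce Theorem \ref{main} from the following embedding theorem, which realises such a group as the whole multiplicative group of a division ring. It holds in ZFC.

\begin{thmA}
\label{embedding}
Let $G$ be a countable division algebra over an algebraically closed field $k$. Then $G$ embeds into a division ring $D$ with the following properties.
\begin{enumerate}[(1)]
\item\label{e:centre} $D$ has cardinality $\aleph_1$ and centre $k$.
\item\label{e:malnormal} $x^{-1}Gx\cap G=k$ for all $x\in D\setminus G$.
\item\label{e:jonsson} Every proper subsemigroup of $D^\times$ is countable.
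\end{enumerate}
\end{thmA}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{embedding}]
Let $G=k$ be the algebraic closure of the prime field. Then $D$ is non-commutative by \eqref{e:centre}. A proper subgroup of $D^\times$ is countable by \eqref{e:jonsson}. After adjoining a new element it is still countable, hence still proper, so it was not maximal. An element of a proper normal subgroup has countably many conjugates, so its centraliser is uncountable, and it is central by \eqref{e:jonsson}.
\end{proof}

The statement of Theorem \ref{embedding} is modelled on Fournier-Facio's construction of co-Hopfian overgroups \cite{ff}, which builds on work of Corson \cite{corson}. There an auxiliary magma with a J\'onsson property prescribes what each set of elements should generate, a malnormal embedding theorem of Obraztsov \cite{obraztsov} realises the prescription, and a cardinality count shows that large subgroups are everything. For us the analogue of the magma is a colouring of Todor\v{c}evi\'c \cite{todorcevic}, and it steers a recursion of the type used by Shelah \cite{shelah} and by Po\'or and Rinot \cite{poor}.

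What is missing is the embedding theorem. All of these constructions use small cancellation quotients, whereas a division ring has no proper quotients. Nor can we exploit addition, since subgroups of $D^\times$ are not closed under it. Our substitute has two parts. Proposition \ref{relation} imposes a multiplicative relation on \emph{free} elements using only amalgams, while preserving a quantitative form of malnormality. Proposition \ref{words} uses this malnormality to find free elements among the products of two \emph{arbitrary} elements from different factors of an amalgam.

\section{Free amalgams}

Fix a countable algebraically closed field $k$. From now on \emph{algebra} means division algebra over $k$, and $k$ acts centrally on all bimodules. We write $K(U)$ for the algebra generated by $K$ and $U$, and $\dim$ for dimension over $k$. Every statement has a \emph{mirror image}, obtained by passing to opposite algebras.

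We detect freeness through differentials, following \cite{bergman:dicks,schofield}. For algebras $K\subset C$, let $\Omega_{C/K}$ be the kernel of the multiplication map $C\otimes_K C\to C$, and put $dx=x\otimes1-1\otimes x$. Then $d$ is a derivation with kernel $K$, universal among those that vanish on $K$. If $C=K(U)$, then $dU$ generates $\Omega_{C/K}$ as a bimodule.

For $K\subset A\subset C$ and an $A$-bimodule $M$, put $M^C=C\otimes_A M\otimes_A C$. This functor is exact and $M$ embeds into $M^C$. Applying it to $A\otimes_KA\to A$ identifies $\Omega_{A/K}^C$ with the kernel of $C\otimes_KC\to C\otimes_AC$, so there is an exact sequence
\begin{equation}
\label{exact}
0\to\Omega_{A/K}^C\to\Omega_{C/K}\to\Omega_{C/A}\to0.
\end{equation}

\begin{definition}
A set $U\subset C$ is \emph{free over $K$} if the elements $du$, $u\in U$, form a basis of a free sub-bimodule $\bigoplus_U C\otimes_kC$ of $\Omega_{C/K}$.

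We call $C$ a \emph{free amalgam} of subalgebras $A,B\supset K$, and write $C=A\circ_KB$, if $\Omega_{C/K}=\Omega_{A/K}^C\oplus\Omega_{B/K}^C$. Equivalently, the natural map $\Omega_{A/K}^C\to\Omega_{C/B}$ is an isomorphism.
\end{definition}

The following consequences of \eqref{exact} will be used throughout.
\begin{itemize}
\item Freeness of a set does not depend on the ambient algebra. A disjoint union $U\sqcup U'$ is free over $K$ if and only if $U$ is free over $K$ and $U'$ is free over $K(U)$. In that case $K(U)\cap K(U')=K$.
\item If $C=A\circ_KB$, then $A$ and $B$ generate $C$ and intersect in $K$. A subset of $A$ that is free over $K$ is free over $B$. If $K\subset T\subset A$, then $B(T)=T\circ_KB$.
\item (Pasting.) Let $K\subset T\subset A\subset C$ and $B'=T\circ_KB\subset C$. Then $C=A\circ_KB$ if and only if $C=A\circ_TB'$. To see this, compare \eqref{exact} for $K\subset T\subset A$ and for $B\subset B'\subset C$.
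\end{itemize}

\begin{theorem}[Cohn {\cite[Chapters 4 and 5]{cohn}}]
Any two algebras $A,B$ containing $K$ have a free amalgam. For every set $U$, the ring $K*_kk\langle U\rangle$ has a universal field of fractions, in which $U$ is free over $K$.
\end{theorem}

\begin{proof}[About the proof]
Cohn shows that the ring coproducts $A*_KB$ and $K*_kk\langle U\rangle$ are firs, and that a fir $R$ embeds into a universal field of fractions $C$, obtained by universally inverting all full matrices. Every derivation from $R$ to a $C$-bimodule $M$ extends to $C$, because the associated homomorphism $R\to C\ltimes M$ inverts the full matrices. In the first case, apply this to the derivation into $\Omega_{A/K}^C$ that equals $d$ on $A$ and vanishes on $B$. In the second, apply it to the derivation that kills $K$ and sends $U$ to a basis of a free bimodule.
\end{proof}

The next lemma replaces Bass--Serre theory. It is the linear form of the bound on the number of edges in a finite forest.

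\begin{lemma}
\label{forest}
Let $V$ be a finite-dimensional left $K$-subspace of a left $C$-space $H$.
\begin{enumerate}[(1)]
\item\label{f:amalgam} If $C=A\circ_KB$, then $\dim_KV\leq\dim_AAV+\dim_BBV$.
\item\label{f:free} If $U\subset C$ is free over $K$ and $V_u=\{x\in V:ux\in V\}$, then
\[\sum_{u\in U}\dim V_u\leq\dim_KV-\dim_CCV.\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the map $C\otimes_KC\to(C\otimes_AC)\oplus(C\otimes_BC)$ is injective. Tensoring with $H$, we see that $C\otimes_KV$ embeds into $(C\otimes_AAV)\oplus(C\otimes_BBV)$. For (2), in the same way the maps $y\otimes x\mapsto yu\otimes x-y\otimes ux$ embed $\bigoplus_uC\otimes_kV_u$ into the kernel of $C\otimes_KV\to CV$.
\end{proof}

Criteria of the following kind are known, compare \cite{schofield,msy}. We include a proof.

\begin{lemma}
\label{unique}
If $U$ is free over $K$, then $K(U)$ is the universal field of fractions of $R=K*_kk\langle U\rangle$.
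\end{lemma}

\begin{proof}
We must show that a full matrix $P$ over $R$ is invertible over $K(U)$. Introduce new unknowns into the system $Pf=0$ for the suffixes of its monomials. This enlarges $P$ by an identity block and applies elementary operations, so we may assume that each equation either has coefficients in $K$, or reads $f_i=uf_j$ with $u\in U$.

Suppose that $f\neq0$ is a solution over $K(U)$. Let $V$ be the left $K$-span of its entries, of dimension $r$, and let $Q$ be the matrix whose rows are the coordinate vectors $[f_i]\in K^r$ in a basis of $V$. Each row of $PQ$ is zero or has the form $[ux]-u[x]$ with $x\in V_u$. By Lemma \ref{forest}\eqref{f:free}, these rows span a $k$-space of dimension less than $r$. But over the universal field of fractions $P$ is invertible and $Q$ has rank $r$, a contradiction.
\end{proof}

\section{Imposing a relation}

Here is the form of malnormality that will be carried through the construction.

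\begin{definition}
An $(A,A')$-bimodule $M$ is \emph{left sparse} if for every finite-dimensional right $A'$-subspace $M_0$ there is a constant $N$ such that
\[\dim(L\cap M_0)\leq N\dim_AL\]
for all finite-dimensional left $A$-subspaces $L$. \emph{Right sparse} is the mirror image. An extension of algebras $A/K$ is \emph{sparse} if $\Omega_{A/K}$ is left and right sparse.
\end{definition}

We need two facts from linear algebra. For a left subspace $L\subset M^n$, let $L_i\subset M$ consist of the $i$-th coordinates of those elements of $L$ whose earlier coordinates vanish. Then
\begin{equation}
\label{coords}
\dim_AL=\sum_i\dim_AL_i,\qquad \dim(L\cap M_0^n)\leq\sum_i\dim(L_i\cap M_0).
\end{equation}
Next, let $R\subset C^e$ be a right $C$-subspace, and let $S\subset C$ be a right $A$-subspace. The projection to some $\dim_CR$ coordinates is injective on $R$, so
\begin{equation}
\label{columns}
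\dim_A(R\cap S^e)\leq\dim_AS\cdot\dim_CR.
\end{equation}

\begin{lemma}
\label{induce}
Left sparse bimodules remain left sparse under extension of scalars on either side. In particular, if $C=A\circ_KB$ and $A/K$ is sparse, then $C/B$ is sparse; and if $x$ is free over $K$, then $K(x)/K$ is sparse.
\end{lemma}

\begin{proof}
A finite-dimensional right subspace of $M\otimes_{A'}C'$ lies in some $M_0\otimes_{A'}C'$. Choosing a left basis of $C'$ over $A'$, we conclude by \eqref{coords}.

A finite-dimensional right subspace of $C\otimes_AM$ lies in some $\bigoplus_{j=1}^pz_j\otimes M_0$, where the $z_j$ are right independent over $A$. Consider $k$-independent elements $x_i=\sum_jz_j\otimes x_{ij}$ of this space, $1\leq i\leq e$, whose left $C$-span has dimension $r$. Let $Y_j$ be the matrix whose $i$-th row lists the coordinates of $x_{ij}$ in a left basis of $M$. Then $\sum_jz_jY_j$ has rank $r$, so by \eqref{columns} its columns span a right $A$-space of dimension at most $pr$. Hence each $Y_j$ has rank at most $pr$. For fixed $j$, the $x_{ij}$ therefore span a $k$-space of dimension at most $Npr$, and so $e\leq Np^2r$.

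For the last assertion, note that $\Omega_{K(x)/K}$ is obtained from the $(k,k)$-bimodule $k$ by extension of scalars.
\end{proof}

\begin{lemma}
\label{expand}
Let $B/K$ be sparse and let $b\in B\setminus K$. There is a constant $N$ such that every finite-dimensional $k$-subspace $Z$ of a left $B$-space satisfies
\[\dim Z\leq\dim_BBZ+N\bigl(\dim_K(KZ+KbZ)-2\dim_BBZ\bigr).\]
Moreover $b^{-1}Kb\cap K=k$, and $1,b,b^2$ are left independent over $K$.
\end{lemma}

\begin{proof}
Let $m=db\neq0$. The set $\{y\in B:my\in Bm\}$ is a domain containing $k$, and it is finite-dimensional by sparsity. So it equals $k$, that is, $mB\cap Bm=km$. This set contains $b^{-1}Kb\cap K$, as one sees by differentiating $by=y'b$.

Let $\beta=\dim_BBZ$ and $W=KZ+KbZ$. A basis of $BZ$ chosen in $Z$ identifies $\Omega_{B/K}\otimes_BBZ$ with $\Omega_{B/K}^\beta$. The left span $L$ of $m\otimes Z$ lies in the kernel of $B\otimes_KW\to BZ$, so $\dim_BL\leq\dim_KW-\beta$. Each $L_i$ contains $Bm$. If $N_0$ is the sparsity constant of $mB$, then
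\[\dim(L_i\cap mB)\leq1+2N_0(\dim_BL_i-1),\]
by the first paragraph when $\dim_BL_i=1$, and by sparsity otherwise. Since $Z$ embeds into $L\cap(mB)^\beta$, the inequality follows from \eqref{coords}.

Finally, if $b^2\in K+Kb$ then $k[b]\subset K+Kb$, and large subspaces $Z\subset k[b]$ violate the inequality.
\end{proof}

\begin{lemma}
\label{quotient}
Let $C=A(v)$ with $v$ free over $A$. Let $M$ be a left sparse $(A,C')$-bimodule, and let $m_0,m_1$ be a basis of a free sub-bimodule. Then the quotient of $C\otimes_AM$ by the sub-bimodule generated by $n=m_0+vm_1$ is left sparse.
\end{lemma}

\begin{proof}
For a finite-dimensional right $A$-subspace $S\subset C$, put $S'=\{x\in S:xv\in S\}$ and $\tau(S)=\dim_AS-\dim S'$. By the mirror image of Lemma \ref{forest}\eqref{f:free}, $\tau(S)\geq1$ for $S\neq0$. Call $S$ \emph{tight} if equality holds. Left translates of tight spaces are tight. Since $\tau(S_1+S_2)+\tau(S_1\cap S_2)\leq\tau(S_1)+\tau(S_2)$, so is the sum of two tight spaces with non-zero intersection. In particular, if $S_1,S_2$ are tight and contain $1$, and $0\neq x\in S_1$, then the same is true of $S_1+S_2$, $S_1+xS_2$ and $x^{-1}S_1$. So the union of the tight spaces containing $1$ is a subalgebra. It contains $A+vA$, so it is $C$. Thus every finite subset of $C$ lies in a tight space.

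A finite-dimensional right subspace of the quotient lies in the image of some $ZM_0$, where $Z\subset C$ is a finite-dimensional $k$-subspace and $M_0\subset M$ is a finite-dimensional right subspace containing $m_0,m_1$. Fix a tight $S\supset Z$, with $\dim_AS=p$. Let $x_1,\dots,x_e\in ZM_0$ have $k$-independent images, whose left span has dimension $r$. We must bound $e$ linearly in $r$.

Let $(y_t)$ be a $k$-basis of $C'$, and extend the elements $m_0y_t,m_1y_t$ to a left basis of $M$. Let $X^0$ and $X^1$ be the matrices whose $(i,t)$ entries are the coefficients of $m_0y_t$ and $m_1y_t$ in $x_i$. Their entries lie in $S$. Passing to the quotient amounts to substituting $-vm_1y_t$ for $m_0y_t$. Hence the column space $R\subset C^e$ of $X^1-X^0v$ has dimension $r_0\leq r$.

Let $V$ be the image of $S^e$ in $C^e/R$, and let $V'=\{x\in V:xv\in V\}$. The mirror image of Lemma \ref{forest}\eqref{f:free} gives $\dim V'\leq pe-(e-r_0)$. On the other hand $V'$ contains the image of $(S')^e$, which has dimension at least $(p-1)(e-r_0)$, by \eqref{columns} applied over $k$. So this image has codimension at most $pr$ in $V'$. The columns of $X^0$ map into $V'$. Therefore $X^0=\Gamma+\Delta$, where $\Gamma$ has finitely many non-zero entries, all in $S'$, and $\Delta$ has rank at most $(p+1)r$.

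The elements $x_i'=x_i-\sum_t\Gamma_{it}ny_t$ have the same images as the $x_i$, so they are $k$-independent. Their coefficients at the $m_0y_t$ form the matrix $\Delta$, so their left span has dimension at most $(p+2)r$. They lie in the fixed finite-dimensional right subspace $(Z+S'+S'v)M_0$ of $C\otimes_AM$, and Lemma \ref{induce} gives the bound.
\end{proof}

\begin{proposition}
\label{relation}
Let $A/K$ and $B/K$ be sparse, and let $U\subset A$ and $V\subset B$ be free over $K$. Let $u_0,u_1\in U$ and $v_0,v_1\in V$ be pairs of distinct elements, and let $c\in K^\times$. Then there is an algebra $C$ generated by $A$ and $B$ with the following properties.
\begin{enumerate}[(1)]
\item $u_0v_1u_1v_0=c$.
\item $A\cap B=K$, and both $C/A$ and $C/B$ are sparse.
\item $U\setminus\{u_0,u_1\}$ is free over $B$, and $V\setminus\{v_0,v_1\}$ is free over $A$.
\end{enumerate}
\end{proposition}

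\begin{proof}
Let $T=K(u_0,u_1)\subset A$ and $T'=K(v_0,v_1)\subset B$. Form $E$ by adjoining to $T$ a free element, also called $v_1$, and define $v_0\in E$ by (1). Differentiating over $K$ gives $nv_0+u_0n'=0$, where
\[n=(du_0)v_1u_1+u_0v_1(du_1),\qquad n'=(dv_1)u_1v_0+v_1u_1(dv_0).\]
Hence $\{v_0,v_1,u_1\}$ is also free over $K$, and it generates $E$. By Lemma \ref{unique} we may identify $K(v_0,v_1)\subset E$ with $T'$. Put
\[\hat A=A\circ_TE,\qquad\hat B=B\circ_{T'}E,\qquad C=\hat A\circ_E\hat B.\]
By pasting, $C=\hat A\circ_{T'}B=A\circ_T\hat B$.

We have $\hat A=A(v_1)$ with $v_1$ free over $A$. So $\Omega_{\hat A/K}$ is the direct sum of $\Omega_{A/K}^{\hat A}$ and the bimodule generated by $dv_1$. Killing $dv_0$ and $dv_1$, we obtain
\begin{equation}
\label{presentation}
\Omega_{\hat A/T'}=\Omega_{A/K}^{\hat A}\big/\hat An\hat A.
\end{equation}
This is left sparse by Lemma \ref{quotient}, applied to $M=\Omega_{A/K}\otimes_A\hat A$ with $m_0=(du_0)v_1u_1$, $m_1=du_1$ and $v=u_0v_1$. It is right sparse by the mirror image, with $m_0=u_0v_1(du_1)$, $m_1=du_0$ and $v=v_1u_1$. Hence $C/B$ is sparse by Lemma \ref{induce}. Also \eqref{presentation} shows that $U\setminus\{u_0,u_1\}$ is free over $T'$, hence over $B$. The same argument with $n'$ treats $C/A$ and $V$.

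Finally, let $x\in A\cap B$. Then $x\in(A\cap\hat B)\cap(\hat A\cap B)=T\cap T'$. By the analogue of \eqref{presentation} for $T\subset E$, we can write $dx=\sum_iy_inz_i$ in $\Omega_{T/K}^E$, with the $z_i$ independent over $k$. The coefficients of $du_0$ and $du_1$ in $dx$ lie in $T\otimes_kT$. This forces $y_i\in T$ and $y_iu_0v_1\in T$. Since $v_1\notin T$, all $y_i$ vanish, so $x\in K$.
\end{proof}

\section{Finding free words}

To apply Proposition \ref{relation} inside a given subsemigroup, we need that subsemigroup to contain free elements.

\begin{proposition}
\label{words}
Let $C=A\circ_KB$ with $B/K$ sparse, and let $a\in A\setminus K$ and $b\in B\setminus K$. Then the semigroup generated by $a$ and $b$ contains an infinite set that is free over $B$.
\end{proposition}

In this section we keep these hypotheses, and an unqualified \emph{subspace} is a finite-dimensional $k$-subspace of $C$. Let $\dist(S,T)=\dim(S+T)-\dim(S\cap T)$. Put
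\[g=ab,\qquad h=ab^2,\qquad F=k(g).\]
Since $g\notin k$, the algebra $F$ is a field of rational functions. We will use a word in $g$ and $h$ of the shape familiar from small cancellation theory. The first lemma corresponds to the fact that a forest with few leaves has few branch points.

\begin{lemma}
\label{branch}
There is an integer $c\geq1$ with the following property. Let $Z,Z'$ be subspaces and let $\delta=\dist(Z+Z',gZ+hZ')$. Then $\dim(Z\cap Z')\leq c\delta$. If $Z'=0$, then $\dim_AAZ\geq\dim Z-c\delta$.
\end{lemma}

\begin{proof}
Let $S=Z+Z'$, let $T=gZ+hZ'$, and let
\[W=KS+Ka^{-1}T=KZ+KbZ+KZ'+Kb^2Z'.\]
Put $w=\dim_KW$, $\alpha=\dim_AAW$ and $\beta=\dim_BBW$. Since $AW=A(S+T)$, the space $S\cap T$ contains at least $\alpha-\delta$ elements that are independent over $A$. Together with their translates by $a^{-1}$, they are $K$-independent elements of $W$. So $w\geq2(\alpha-\delta)$. Lemma \ref{forest}\eqref{f:amalgam} gives $w\leq\alpha+\beta$, and therefore $w\leq2\beta+2\delta$.

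Let $H\subset BW$ be a left $B$-subspace. Choosing a basis of $BW/H$ from $Z\cup Z'$, and using $b,b^2\notin K$, we see that the image of $W$ in $BW/H$ has dimension at least $2(\beta-\dim_BH)$. Thus $w\geq2\beta$, and
\[\dim_K(W\cap H)\leq2\dim_BH+2\delta.\]
For a subspace $Z_0\subset Z$, take $H=BZ_0$. Lemma \ref{expand} gives $\dim Z_0\leq\dim_BH+2N\delta$.

If $Z_0=Z\cap Z'$, then $W\cap H$ contains $Z_0$, $bZ_0$ and $b^2Z_0$, so it has dimension at least $3\dim_BH$. Hence $\dim_BH\leq2\delta$, and $\dim Z_0\leq(2N+2)\delta$. If $Z'=0$, take $Z_0=Z$. From $2\beta\leq w\leq\alpha+\beta$ we get $\beta\leq\alpha\leq\dim_AAZ+\delta$, so $\dim Z\leq\dim_AAZ+(2N+1)\delta$.
\end{proof}

\begin{lemma}
\label{spread}
The following holds for all sufficiently large $L$. Let $N_1,\dots,N_L$ be a strictly monotone sequence of positive integers, and put $q_1=1$ and $q_{l+1}=hg^{N_l}q_l$. Then every subspace $X$ satisfies
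\[\dim_F\sum_{l=1}^LFg^{N_l}q_lX\geq\tfrac34L\dim X.\]
\end{lemma}

\begin{proof}
Write $X_{i,j}=\sum_{l=i}^jq_lX$. For the first two steps fix $1\leq i\leq j\leq L$, and put
\[O=\sum_{l=i}^jg^{N_l}q_lX=h^{-1}X_{i+1,j+1},\qquad\delta=\dist(X_{i,j},X_{i+1,j+1}).\]

\emph{Step 1: $\dim O-\dim_FFO\leq c\delta$.} Let $r=\dim_FFO$. Clearing denominators, we see that $O$ lies in a subspace $\tilde O$ in which $Z_1=\tilde O\cap g^{-1}\tilde O$ has codimension at most $r$. Take $\tilde O$ minimal. A hyperplane of $\tilde O$ containing $O+Z_1$ or $O+gZ_1$ would have the same property, so $\tilde O=O+Z_1=O+gZ_1$. Let
\[Z=Z_1+\sum_{l=i}^j\ \sum_{0\leq s<N_l}g^sq_lX.\]
Then $Z+O=gZ+X_{i,j}$, while $gZ+hO=gZ+X_{i+1,j+1}$. These spaces are at distance at most $\delta$. Lemma \ref{branch} with $Z'=O$ now gives
\[\dim O-r\leq\dim(Z_1\cap O)\leq\dim(Z\cap O)\leq c\delta.\]

\emph{Step 2.} For $i\leq l\leq j$ put $Y_l=\{x\in X:q_lx\in X_{i,l-1}\}$, and let $P=\sum_lq_{l+1}Y_l$. We claim that $\dim P\leq c\delta$. Choose a basis of $h^{-1}P$ consisting of elements $g^{N_l}q_lx$ with $x\in Y_l$. For each of them there is a relation $\sum_{s=i}^lq_sx_s=0$ with $x_s\in X$ and $x_l=x$. Then
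\[\sum_{s=i}^lg^{N_l-N_s}\otimes g^{N_s}q_sx_s\]
lies in the kernel of the multiplication map $F\otimes_kO\to FO$. By monotonicity, these tensors are all polynomials in $g$, or all polynomials in $g^{-1}$, with coefficients in $O$. Their constant terms form the chosen basis, so they are independent over $F$. The claim follows from Step 1.

\emph{Step 3.} We claim that, for every subspace $X$ and all $t\geq0$, $M\geq1$ with $t+2M\leq L$,
\begin{equation}
\label{growth}
M\dim X\leq(1+2c)\dim X_{t+1,t+2M+1}.
\end{equation}
Put $f(i,j)=\dim X_{i,j}$. Step 2 gives $\dim Y_j\leq c\delta$, which can be written as
\begin{align*}
\dim X\leq{}&[f(i,j)-f(i,j-1)]+c\,[f(i,j+1)-f(i,j)]\\
&+c\,[f(i,j+1)-f(i+1,j+1)].
\end{align*}
Sum over the $M^2$ pairs with $t<i\leq t+M<j\leq t+2M$. The first two brackets telescope in $j$ and the third in $i$, so each sums to at most $Mf(t+1,t+2M+1)$. This proves \eqref{growth}.

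\emph{Step 4.} Now take $i=1$, $j=L$ and $e=\dim X$. Then $\delta\leq2e$, so $\dim P\leq2ce$. For $l<L$, let $\varepsilon_l=\dim Y_l/(Y_l\cap Y_{l+1})$. Multiplication by $q_{l+1}$ embeds this quotient into $(P\cap X_{1,l+1})/(P\cap X_{1,l})$, so $\sum_l\varepsilon_l\leq2ce$.

For $l\leq L-2M$, the subspace $X'=Y_l\cap\dots\cap Y_{l+2M}$ has codimension at most $\varepsilon_l+\dots+\varepsilon_{l+2M-1}$ in $Y_l$. It satisfies $q_sX'\subset P$ for $l+1\leq s\leq l+2M+1$, so \eqref{growth} gives $\dim X'\leq2c(1+2c)e/M$. Bounding the last $2M$ terms by $e$, we get
\[\sum_{l=1}^L\dim Y_l\leq\Bigl(\frac{2c(1+2c)L}{M}+4cM+2M\Bigr)e.\]
Since $\dim O\geq\dim X_{1,L}-e$ and $\dim X_{1,L}=Le-\sum_l\dim Y_l$, Step 1 yields
\[\dim_FFO\geq Le-\sum_l\dim Y_l-(1+2c)e.\]
It remains to take $M=16c(1+2c)$ and $L\geq8(4cM+2M+1+2c)$.
\end{proof}

The last ingredient turns one free word into infinitely many.

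\begin{theorem}[Lewin \cite{lewin}]
\label{lewin}
Let $\Phi$ be the free group on a set $U$, with a bi-invariant order. Then the subalgebra generated by $U$ in the Malcev--Neumann algebra $k((\Phi))$ is the universal field of fractions of $k\langle U\rangle$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{words}]
Fix $c$ and $L$ that work in Lemmas \ref{branch} and \ref{spread} and in their mirror images. Let $n>6c+2L+2$, let $N_l=n+l$, and put
\[u=hg^{N_L}\cdots hg^{N_2}hg^{N_1}.\]
This is a word of length $\ell\leq L(n+L+1)$ in $g$ and $h$. We first show that $u$ is free over $B$.

Let $m=(da)a^{-1}$, a non-zero element of $\Omega_{A/K}$. In $\Omega_{C/B}=\Omega_{A/K}^C$ we have $dg=mg$ and $dh=mh$. So $du=\sum pmq$, where the sum runs over the $\ell$ factorisations $u=pq$ of the word with $q$ non-empty. If $u$ is not free, there is a relation $\sum_{i=1}^ey_i(du)x_i=0$, where the $x_i$ and the $y_i$ are bases of subspaces $X$ and $Y$ of dimension $e\geq1$.

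Let $r$ be the dimension of the left $A$-span of all the $qx_i$, and let $r'$ be the dimension of the right $A$-span of all the $y_ip$. The $\ell e$ elements $m\otimes qx_i$ of $\Omega_{A/K}\otimes_AC$ span a left $A$-space of dimension at least $r$. Expanding the $y_ip$ in a right basis, we obtain $r'$ independent linear relations among them. Hence
\begin{equation}
\label{sylvester}
r+r'\leq\ell e\leq L(n+L+1)e.
\end{equation}

By Lemma \ref{spread}, the space $\sum_lg^{N_l}q_lX$ contains $\rho\geq\frac34Le$ elements that are independent over $F$. Their translates by $g^{-1},\dots,g^{-n}$ span a subspace $Z$ of dimension $n\rho$, with $\dist(Z,gZ)=2\rho$. Since $N_l>n$, it lies in the span of the $qx_i$. Lemma \ref{branch} gives $r\geq\frac34(n-2c)Le$.

The mirror images of the lemmas concern right multiplication by $ba=a^{-1}ga$ and $b^2a=a^{-1}ha$. Apply them to the subspace $Yha$ and the decreasing sequence $N_L,\dots,N_1$. We obtain the same lower bound for the dimension of the right $A$-span of the $y_ipa$, which is $r'$. So $r+r'\geq\frac32(n-2c)Le$, and this contradicts \eqref{sylvester} by the choice of $n$.

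Thus $u$ is free over $B$, and so over $k(b)$. The element $b$ is transcendental, hence free, over $k$. So $\{b,u\}$ is free over $k$. By Lemma \ref{unique} and Theorem \ref{lewin}, $Q=k(b,u)$ embeds into $k((\Phi))$, where $\Phi$ is the free group on $b,u$. The elements $w_j=u^jbu^j$, $j\geq0$, freely generate a subgroup of $\Phi$. Applying Theorem \ref{lewin} to this subgroup shows that they are free over $k$, so $\{w_j:j\geq1\}$ is free over $k(b)$. Finally, $\Omega_{Q/k(b)}^C$ is free on $du$, so it embeds into $\Omega_{C/B}$. Hence $\{w_j:j\geq1\}$ is free over $B$.
\end{proof}

\begin{remark}
\label{reserve}
Free elements found earlier can be kept, with finitely many exceptions. Namely, let $U\subset A$ be free over $K$. There is a cofinite $U'\subset U$ with $a\notin T=K(U')$: if $a\in K(U)$, remove a finite set $U_0$ with $a\in K(U_0)$. By pasting, $C=A\circ_TB(U')$, and $B(U')/T$ is sparse by Lemma \ref{induce}. Applying Proposition \ref{words} to this amalgam gives an infinite set $W$ of products of $a$ and $b$ such that $U'\cup W$ is free over $B$.
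\end{remark}

\section{The construction}

The order in which we apply the two propositions is dictated by the following J\'onsson magma.

\begin{theorem}[Todor\v{c}evi\'c \cite{todorcevic}]
\label{colouring}
There is a map $\chi\colon\{(\beta,\alpha):\beta<\alpha<\omega_1\}\to\omega_1$ that takes every value on the pairs from any uncountable subset of $\omega_1$.
\end{theorem}

We index the algebras by a family of finite sets, which is a $2$-ladder as constructed by Ditor \cite{ditor}. Suppose that each $\alpha<\omega_1$ is enumerated without repetitions as $\{\alpha_0,\alpha_1,\dots\}$. Put
\[s(\alpha,n)=\{\alpha_0,\dots,\alpha_{n-1}\},\qquad s^+(\alpha,n)=s(\alpha,n)\cup\{\alpha\},\]
where $n<\omega$, and $n\leq\alpha$ if $\alpha$ is finite. The \emph{nodes} are $\emptyset$ and the sets $s^+(\alpha,n)$. An \emph{edge with label $\beta$} is a pair of nodes $s\subset t$ with $t\setminus s=\{\beta\}$.

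\begin{lemma}
\label{ladder}
The enumerations can be chosen so that every $s(\alpha,n)$ is a node. Then initial segments of nodes are nodes, and any nodes $s\subset t$ are joined by an increasing chain of edges.
\end{lemma}

\begin{proof}
Suppose that the enumerations have been chosen below $\alpha$, and let $s\subsetneq t\subset\alpha$ be nodes. Removing the maximum of $t$ gives a node, which proves the claim on initial segments. If $\max t\in s$, then the enumeration of $\max t$ provides a chain of edges from $s$ to $t$. Otherwise we remove $\max t$ and use induction on $|t|$. Every finite subset of $\alpha$ lies in a node contained in $\alpha$. So there is an increasing chain of edges that starts at $\emptyset$ and has union $\alpha$, and its labels give the enumeration of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
We construct countable algebras $D_s$, indexed by the nodes, with $D_\emptyset=G$ and $D_s\subset D_t$ for $s\subset t$. Write
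\[K_\alpha^n=D_{s(\alpha,n)},\qquad A_\alpha^n=D_{s^+(\alpha,n)},\qquad D_{<\alpha}=\bigcup_{s\subset\alpha}D_s.\]
Once $A_\alpha^n$ is defined, we list its non-zero elements as $x(\alpha,n,i)$, $i<\omega$. We also construct sets $W_\alpha^n\subset A_\alpha^{n+1}$, each empty or infinite, and put $U_\alpha^n=\bigcup_{p<n}W_\alpha^p$.

If $s\subset t$ is an edge with label $\beta$ and $m=|s\cap\beta|$, then $s^+(\beta,m)$ is an initial segment of $t$, so $A_\beta^m\subset D_t$. For every such edge we require:
\begin{enumerate}[(a)]
\item\label{i:sparse} $D_t/D_s$ is sparse;
\item\label{i:meet} $D_s\cap A_\beta^m=K_\beta^m$;
\item\label{i:free} a cofinite subset of $U_\beta^m$ is free over $D_s$.
\end{enumerate}
We identify the set of values of $\chi$ with $\omega^2\sqcup(\omega\times\omega_1\times\omega^2)$.

\emph{The recursion.} Suppose that all nodes contained in $\alpha$ have been treated. Let $A_\alpha^0$ be obtained from $G$ by adjoining a free element. Given $A=A_\alpha^n$, put
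\[K=K_\alpha^n,\qquad B=K_\alpha^{n+1},\qquad\beta=\alpha_n,\qquad m=|s(\alpha,n)\cap\beta|\leq n.\]
The extensions $A/K$ and $B/K$ are sparse. Choose cofinite sets $U\subset U_\alpha^n$ and $V\subset U_\beta^m$ that are free over $K$. We define $C=A_\alpha^{n+1}$ as follows.
\begin{itemize}
\item Suppose that $\chi(\beta,\alpha)=(p,i)$ with $p<m$, and that neither $a=x(\alpha,p,i)$ nor $b=x(\beta,p,i)$ lies in $K$. Let $C=A\circ_KB$, and let $W_\alpha^n$ be the set of products of $a$ and $b$ given by Remark \ref{reserve}.
\item Suppose that $\chi(\beta,\alpha)=(p,\gamma,q,i)$ with $p<m$ and $\gamma<\alpha$, that $W_\alpha^p$ and $W_\beta^p$ are infinite, and that $c=x(\gamma,q,i)$ is defined and lies in $K$. Let $C$ be given by Proposition \ref{relation}, with $u_0,u_1\in U\cap W_\alpha^p$ and $v_0,v_1\in V\cap W_\beta^p$. Put $W_\alpha^n=\emptyset$.
\item In all other cases, let $C=A\circ_KB$ and $W_\alpha^n=\emptyset$.
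\end{itemize}
In each case $A\cap B=K$, and $C/A$ and $C/B$ are sparse. Moreover, a cofinite subset of $U_\alpha^{n+1}$ is free over $B$, and a cofinite subset of $U_\beta^m$ is free over $A$. The only edges ending at $s^+(\alpha,n+1)$ are those corresponding to $B\subset C$ and $A\subset C$, with labels $\alpha$ and $\beta$. Since $A\cap A_\beta^m=K\cap A_\beta^m=K_\beta^m$, both satisfy \eqref{i:sparse}--\eqref{i:free}.

The direct limit of the $A_\alpha^n$ contains that of the $K_\alpha^n$, which is $D_{<\alpha}$. We take it to be $D_{<\alpha+1}$. The equalities $A\cap B=K$ at the successive steps imply that $A_\alpha^n\cap D_{<\alpha}=K_\alpha^n$, so $D_{<\alpha+1}\neq D_{<\alpha}$. This completes the recursion, and $D=\bigcup_{\alpha<\omega_1}D_{<\alpha}$ has cardinality $\aleph_1$.

\emph{Malnormality.} Let $s$ be a node and let $x\in D\setminus D_s$. By Lemma \ref{ladder} there is an edge $t\subset t'$ with $s\subset t$ and $x\in D_{t'}\setminus D_t$. Lemma \ref{expand} gives $x^{-1}D_sx\cap D_s=k$. Taking $s=\emptyset$ proves \eqref{e:malnormal}. Every central element lies in some $D_s$, so this also completes the proof of \eqref{e:centre}.

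\emph{Every instruction is reached.} Let $\Sigma\subset\omega_1$ be uncountable, let $t$ be a node, let $p<\omega$, and fix a value of $\chi$. We claim that there are $\beta<\alpha$ in $\Sigma$ on which $\chi$ takes this value, and such that $\beta=\alpha_n$ with
\begin{equation}
\label{late}
t\subset s(\alpha,n),\qquad m=|s(\alpha,n)\cap\beta|>p.
\end{equation}
We may assume that $\Sigma$ lies above the finite set $H=t\cup\{0,\dots,p\}$. For $\alpha\in\Sigma$ choose $E_\alpha=s(\alpha,n_\alpha)\supset H$. By the $\Delta$-system lemma we may assume that the $E_\alpha$ form a $\Delta$-system whose root is disjoint from $\Sigma$. Each $\beta\in\Sigma$ now lies in at most one $E_\alpha$. So we can recursively select an uncountable subset of $\Sigma$ in which $\beta\notin E_\alpha$ whenever $\beta<\alpha$. Every pair from this subset satisfies \eqref{late}, and Theorem \ref{colouring} proves the claim.

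\emph{Large subsemigroups.} Let $S\subset D^\times$ be an uncountable subsemigroup. Let $\Sigma_0$ be the set of those $\alpha$ for which some $W_\alpha^n$ is infinite and contained in $S$.

Suppose that $\Sigma_0$ is countable. Since $S$ meets uncountably many of the sets $D_{<\alpha+1}\setminus D_{<\alpha}$, there are $p,i$ and an uncountable set $\Sigma$, disjoint from $\Sigma_0$, such that $x(\alpha,p,i)\in S\setminus D_{<\alpha}$ for all $\alpha\in\Sigma$. The claim gives $\beta<\alpha$ in $\Sigma$ with $\chi(\beta,\alpha)=(p,i)$ and $m>p$. At the corresponding step $a\notin K$, because $K\subset D_{<\alpha}$, and $b\notin K$ by \eqref{i:meet}. So the first case of the recursion applies, and $W_\alpha^n$ is an infinite set of products of $a,b\in S$. Thus $\alpha\in\Sigma_0$, a contradiction.

Hence there are $p$ and an uncountable set $\Sigma$ such that $W_\alpha^p$ is infinite and contained in $S$ for all $\alpha\in\Sigma$. Let $c=x(\gamma,q,i)$ be any element of $D^\times$. Apply the claim with $t=s^+(\gamma,q)$ and the value $(p,\gamma,q,i)$. By \eqref{late}, the second case of the recursion applies to the resulting pair, and so $c=u_0v_1u_1v_0\in S$. Therefore $S=D^\times$, which proves \eqref{e:jonsson}.
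\end{proof}

\begin{remark}
Some hypothesis on $G$ is needed for Theorem \ref{embedding}\eqref{e:jonsson}. If $y\in D$ is non-central and algebraic over the centre, then $D$ is finite-dimensional over the centraliser of $y$, by the double centraliser theorem. When $D$ is uncountable, this gives an uncountable proper subgroup of $D^\times$. So, for instance, $G$ cannot be the algebra of rational quaternions.
\end{remark}

\begin{remark}
Our examples are infinite-dimensional over their centres, and we do not settle the finite-dimensional case studied in \cite{hw}. The proof is also specific to $\aleph_1$. Each relation uses up elements of the countable sets $W_\alpha^p$, and \eqref{i:free} can be maintained because every $D_s$ is reached in finitely many steps. We do not know whether the J\'onsson property can be achieved by multiplicative groups of division rings in the larger cardinalities covered by \cite{corson}.
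\end{remark}

\end{document}
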